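\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\mc}{\mathfrak c}
\newcommand{\II}{\mathrm{II}}
\newcommand{\HLog}{\mathbf{HLog}}
\newcommand{\hlog}{\mathbf{hlog}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hgt}{ht}

\title[Functional equations on blow-ups of projective spaces]{Hyperlogarithmic functional equations on blow-ups of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

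\begin{abstract}
For all $n\geq 2$ and $r\geq n+1$, we determine the functional identities carried by the Weyl pencils on the blow-up of $\PP^n$ at $r$ very general points. They have an explicit basis, made of pull-backs of fourteen types of hyperlogarithmic identities on del Pezzo surfaces. Six of these are the identities of Castravet and Pirio, and their pull-backs span all the antisymmetric identities. This proves a conjecture of these authors and extends it to every weight and to infinite Weyl groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Functional equations of hyperlogarithms}
Cauchy's identity
$$\Log(x)+\Log(y)-\Log(xy)=0$$
and Abel's five-term identity for the dilogarithm are the first two members of a series of six, discovered by Castravet and Pirio \cite{CP} (see also \cite{P1}). We begin by recalling this series.

For a finite set $\Sigma\subset\PP^1$, let $\HH_\Sigma$ be the space of logarithmic $1$-forms with poles in $\Sigma$. Iterated integration from a base point attaches to a tensor $\tau\in\HH_\Sigma^{\otimes w}$ a holomorphic germ $\II(\tau)$, a \emph{hyperlogarithm of weight $w$}. Sums of such germs are also called hyperlogarithms. We say that $\II(\tau)$ is \emph{antisymmetric} if $\tau\in\wedge^w\HH_\Sigma$, where a wedge product stands for the signed sum of the permuted tensor products. For an ordered subset $S=(\sigma_1,\dots,\sigma_s)$ of $\Sigma$, put
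$$\omega_S=d\Log\frac{z-\sigma_2}{z-\sigma_1}\wedge\dots\wedge d\Log\frac{z-\sigma_s}{z-\sigma_1},\qquad AI_S=\II(\omega_S).$$
This is a logarithm for $s=2$ and a version of Rogers' dilogarithm for $s=3$.

Let $X_r$ be a del Pezzo surface obtained by blowing up $r$ points of $\PP^2$, with $3\le r\le 8$. Each conic fibration $\phi_\mc:X_r\to\PP^1$ has a set $\Sigma_\mc$ of $r-1$ singular values. The main theorem of \cite{CP} says that, for signs $\epsilon_\mc$ which are unique up to a common sign,
$$\HLog(X_r):\qquad \sum_\mc\epsilon_\mc\,AI_{\Sigma_\mc}(\phi_\mc)=0 .$$
The cases $r=3$ and $r=4$ are the identities of Cauchy and Abel.

\subsection{Weyl pencils}
Let $n\ge2$ and $r\ge n+1$. A configuration $p_1,\dots,p_r\in\PP^n$ is \emph{Cremona general} if any $n+1$ of its points span $\PP^n$, and if this remains true after any sequence of standard Cremona transformations centred at $n+1$ of the points. For $n=2$ and $r\le8$, this means that the blow-up is a del Pezzo surface.

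Throughout, $Y$ is the blow-up of a Cremona general configuration. A Weyl group $W=W_{n,r}$, in general infinite, acts on $\Pic(Y)=\ZZ H\oplus\ZZ E_1\oplus\dots\oplus\ZZ E_r$. Lines and conic fibrations are replaced by \emph{Weyl divisors} and \emph{Weyl pencils}, the elements of
$$\cL=W\cdot E_r\qquad\text{and}\qquad\cK=W\cdot\mc_0,\qquad\text{where }\ \mc_0=H-E_1-\dots-E_{n-1}.$$
Each $\mc\in\cK$ defines a map $\phi_\mc:Y\dashrightarrow\PP^1$, whose reducible fibres lie over a set $\Sigma_\mc$ of
$$k=r-n+1$$
points. For $2\le m\le\min(k,7)$ there are \emph{Weyl projections} $Y\dashrightarrow X_{m+1}$, composed of Cremona transformations and a linear projection. They pull conic fibrations back to Weyl pencils (see \S\ref{SS:Y}).

Fix a point $y\in Y$ lying on no Weyl divisor. A \emph{functional identity on $Y$} is a finite relation
$$\sum_{\mc\in\cK}F_\mc(\phi_\mc)=0$$
near $y$, where each $F_\mc$ is a holomorphic germ vanishing at $\phi_\mc(y)$. It is called hyperlogarithmic, or antisymmetric of weight $w$, when all the $F_\mc$ are.

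For finite $W$ and $n\geq3$, Castravet and Pirio showed that the alternating sum over all Weyl pencils no longer vanishes. They conjectured that the antisymmetric identities of weight $r-n$ are spanned by the pull-backs of $\HLog(X_{r-n+2})$ \cite[\S3.8]{CP}, and checked this by direct computation for $(n,r)=(3,6)$ and $(4,7)$. For $r=n+2$, all functional identities are known from Pereira's work on the web of cross-ratios \cite{Pe}. They are also known on quartic del Pezzo surfaces \cite{Pe,P2}. For arbitrary webs on projective manifolds, Fazoli and Pereira \cite{FP} have recently proved that the components of a functional identity are Liouvillian.

\subsection{Fourteen identities on del Pezzo surfaces}
Let $2\le m\le7$, and let $m=s_1+\dots+s_p$ be a partition with all $s_i\ge2$. There are fourteen such partitions in all. On $X_{m+1}$, with the usual basis $h,e_1,\dots,e_{m+1}$ of the Picard group, the class $\mc_0=h-e_1$ has the reducible fibres $e_j+(h-e_1-e_j)$ for $j=2,\dots,m+1$. Cut this list into consecutive blocks $S_1,\dots,S_p$ of sizes $s_1,\dots,s_p$.

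Let $G_0$ be generated by the reflections in the roots $\ell-\ell'$, where $\ell,\ell'$ are lines in two different fibres of one block. Let $G$ be generated by $G_0$ and the reflection in $e_1-e_2$. For $g\in G$, we regard $gS_i$ as an ordered subset of $\Sigma_{g\mc_0}$, and we write $(-1)^g$ for the signature.

\begin{thm}\label{T:14}
The classes $g\mc_0$, for $g\in G/G_0$, are pairwise distinct. For any base point of $X_{m+1}$ outside the lines,
$$\HLog^{(s_1,\dots,s_p)}:\qquad\sum_{g\in G/G_0}(-1)^g\;\II\big(\omega_{gS_1}\otimes\dots\otimes\omega_{gS_p}\big)(\phi_{g\mc_0})=0 .$$
The same holds after applying one permutation of the $m-p$ tensor positions to all the terms.
\end{thm}

We call these relations the \emph{del Pezzo identities of type $(s_1,\dots,s_p)$}. For $p=1$ they are the six identities $\HLog(X_{m+1})$. The other eight types are as follows.
\begin{center}\small
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}
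\hline
type&$(2,2)$&$(3,2)$&$(4,2)$&$(3,3)$&$(2,2,2)$&$(5,2)$&$(4,3)$&$(3,2,2)$\\ \hline\hline
weight&2&3&4&4&3&5&5&4\\ \hline
$G$&$A_3A_1$&$A_5A_1$&$D_6A_1$&$A_7$&$D_4A_1^3$&$E_7A_1$&$D_8$&$D_6A_1^2$\\ \hline
terms&6&15&60&70&24&756&1120&240\\ \hline
\end{tabular}
\end{center}

\subsection{Main result: any dimension and any number of points}

\begin{thm}\label{T:main}
Let $n\ge2$, $r\ge n+1$, and let $Y$ be the blow-up of $\PP^n$ at $r$ Cremona general points.
\begin{enumerate}
\item[1.] For every $w\geq1$, the antisymmetric identities of weight $w$ on $Y$ are spanned by the pull-backs of $\HLog(X_{w+2})$ under Weyl projections. They all vanish if $w>\min(6,r-n)$.
\item[2.] The hyperlogarithmic identities on $Y$ are spanned by the pull-backs of the del Pezzo identities of the fourteen types. In particular, they have weight at most $6$.
\item[3.] If the points are very general, every functional identity on $Y$ is hyperlogarithmic.
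\end{enumerate}
\end{thm}

A few comments:
\begin{itemize}
\item The conjecture of \cite{CP} is the case of part 1 where $W$ is finite and $w=r-n$. The dimension of this space of identities is computed in Corollary \ref{C:dim}. It equals $1$ for $n=2$, which gives back the main theorem of \cite{CP}.
\item We obtain a basis, indexed by Weyl pencils and pairs of standard Young tableaux (Theorem \ref{T:basis}).
\item If products of functions are allowed, all the antisymmetric identities follow from those of Cauchy and Abel (Corollary \ref{C:abel}).
\item Part 3 fails for some Cremona general configurations. A smooth cubic surface with an Eckardt point has an equation $x_1x_2(x_1+x_2)+x_0Q=0$, and its conic fibrations $x_1/x_0$, $x_2/x_0$, $(x_1+x_2)/x_0$ satisfy a linear relation. The proof of part 3 uses only the absence of such concurrences.
\item The bound on the weight concerns Weyl pencils. We make no claim about identities with other rational arguments.
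\end{itemize}

\subsection{Structure of the paper}
We work over $\CC$. Section \ref{S:prelim} collects what we need on iterated integrals, Weyl groups and tableaux. In Section \ref{S:alg} we prove Theorem \ref{T:14} and parts 1 and 2 of Theorem \ref{T:main}. The passage to residues and the cancellation of monomials by reflections come from \cite{CP}. Alternating over a reflection subgroup is the device behind Macdonald's representations \cite{Ma}. The main step is to order the pencils by a height, as in a shelling, and to show that the highest term of any identity can be removed using del Pezzo identities. Part 3 is proved in Section \ref{S:an}. Section \ref{S:ex} writes out two of the identities.

\section{Preliminaries}\label{S:prelim}

\subsection{Hyperlogarithms}
Put $\HH_\mc=\phi_\mc^*\HH_{\Sigma_\mc}$ and $\HH=\sum_\mc\HH_\mc$. Let $V$ be the vector space with basis $([D])_{D\in\cL}$. A form in $\HH$ without residues is holomorphic on the rational variety $Y$, hence zero. Taking residues therefore embeds $\HH$ in $V$.

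Let $\mathcal T\subset\bigoplus_w\HH^{\otimes w}$ be the subalgebra, for the shuffle product, generated by all the $\HH_\mc^{\otimes w}$. The next statement is a standard consequence of Chen's theory \cite{Ch}; compare \cite[Proposition 2.2]{CP}.

\begin{prop}\label{P:symb}
Iterated integration from $y$ is an injective morphism of algebras $\mathcal T\to\cO_{Y,y}$, which sends $\phi_\mc^*\tau$ to $\II(\tau)(\phi_\mc)$.
\end{prop}

\begin{proof}
Iterated integrals along a path commute with pull-backs and take shuffle products to products. So the morphism is well defined.

Let $\tau\in\mathcal T$ have a non-zero component of top degree $w$. Choose a monomial $[D_1]\otimes\dots\otimes[D_w]$ with coefficient $a\ne0$ in $\tau$. Let $\gamma_i$ be a meridian of $D_i$ in the complement of the finitely many Weyl divisors involved. By the formula for a composition of paths, the monodromy operators $\gamma_i-1$, applied in the appropriate order, take the integral of $\tau$ to the constant $(2\pi i)^wa$. Hence this integral is not zero.
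\end{proof}

\subsection{Blow-ups and their Weyl groups}\label{SS:Y}
We list the facts that will be used.

\begin{enumerate}
\item The lattice $\Lambda=\Pic(Y)$ carries the form of signature $(1,r)$ for which $H,E_1,\dots,E_r$ are orthogonal, $(H,H)=n-1$ and $(E_i,E_i)=-1$. The group $W$ is generated by the reflections $s_\alpha(x)=x+(x,\alpha)\alpha$ in the simple roots
$$\alpha_0=H-E_1-\dots-E_{n+1},\qquad\alpha_i=E_i-E_{i+1}\quad(1\le i<r).$$

\item Let $\Delta\subset\Lambda$ be a linearly independent set of vectors of square $-2$, with mutual products in $\{0,1\}$. Their reflections generate a Coxeter group $G$ with simple roots $\Delta$. It is finite if and only if the span of $\Delta$ is negative definite. Call $x\in\Lambda$ \emph{dominant} if $(x,\alpha)\ge0$ for all $\alpha\in\Delta$. In that case:
\begin{itemize}
\item $x$ is the only dominant vector in $Gx$;
\item the stabilizer of $x$ is generated by the reflections in $\Delta\cap x^\perp$;
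\item for every $g\in G$, the vector $gx-x$ is a sum of elements of $\Delta$.
\end{itemize}
See \cite[\S\S5.4, 5.13, 6.4]{Hu}. The classes $E_r$ and $\mc_0$ are dominant for $W$.

\item For each $v\in W$ there are a blow-up $Y_v$ of a Cremona general configuration and a birational map $f_v:Y\dashrightarrow Y_v$, which is an isomorphism in codimension one and satisfies $f_v^*=v$. It is composed of relabellings and standard Cremona transformations. This defines a birational action of $W$ on configurations up to projective equivalence \cite[Ch.\,VI]{DO}, \cite{Mu}. We call the $Y_v$ the \emph{models} of $Y$. By passing to a model, one sees that each class in $\cL$ contains a unique effective divisor, which is prime, and that no root is effective.

\item The pencil $|\mc_0|$ is given by the hyperplanes through $p_1,\dots,p_{n-1}$. Its members are reduced. They are irreducible except for the $k$ divisors $D_j^-+D_j^+$, where
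$$D_j^-=E_{n-1+j},\qquad D_j^+=\mc_0-E_{n-1+j}\qquad(1\le j\le k).$$
Every Weyl pencil has this form in some model. A prime divisor is \emph{vertical} for $\mc$ if it lies in a member of $|\mc|$. A Weyl divisor vertical for $\mc$ is orthogonal to $\mc$.

\item By (2), $(\mc,D)\ge0$ and $(\mc,\mc')\ge0$ for $\mc,\mc'\in\cK$ and $D\in\cL$. Orthogonal isotropic vectors of $\Lambda$ are proportional, and the classes in $\cK$ are primitive and effective. Hence $(\mc,\mc')>0$ for $\mc\ne\mc'$. With (4), this shows that \emph{every member of $|\mc|$ has a component which is not vertical for $\mc'$}.

\item Put $\varepsilon_j=(D_j^+-D_j^-)/2$, so that $D_j^\pm=\mc_0/2\pm\varepsilon_j$, $(\varepsilon_j,\mc_0)=0$ and $(\varepsilon_i,\varepsilon_j)=-\delta_{ij}$. Then
$$\alpha_0=\varepsilon_1+\varepsilon_2,\qquad\alpha_{n-1+j}=\varepsilon_{j+1}-\varepsilon_j\quad(1\le j<k)$$
form a root basis of type $\mathsf D_k$, with positive roots $\varepsilon_j\pm\varepsilon_i$ for $i<j$. The group $W(\mathsf D_k)$ acts on the $\varepsilon_j$ by permutations and even sign changes. It fixes $\mc_0$ and $\alpha_1,\dots,\alpha_{n-2}$.

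The remaining simple root is $\alpha_{n-1}=\nu+\frac12(\varepsilon_1-\varepsilon_2-\dots-\varepsilon_k)$, with $\nu$ orthogonal to all the $\varepsilon_j$. Its $W(\mathsf D_k)$-orbit consists of the roots
$$\beta_\eta=\nu+\tfrac12\textstyle\sum_j\eta_j\varepsilon_j,$$
where $\eta\in\{\pm\}^k$ has an odd number of plus signs. They satisfy
\begin{equation}\label{E:beta}
(\beta_\eta,\mc_0)=1,\qquad(\beta_\eta,\varepsilon_j)=-\eta_j/2,\qquad(\beta_\eta,D_j^{\eta_j})=0 .
\end{equation}
For $T\subset\{2,\dots,k\}$, let $\beta_T$ be the root $\beta_\eta$ such that $\{j\ge2:\eta_j=+\}=T$.

\item Fix a linear form $\hgt:\Lambda\to\ZZ$, the \emph{height}, equal to $1$ on every simple root. By (2), only finitely many Weyl pencils have height below a given bound. For $\mc\in\cK$, let $u_\mc$ be the shortest element of $W$ with $u_\mc\mc_0=\mc$. It sends $\alpha_i$ to a positive root for every $i\ne n-1$. It therefore does the same to all positive roots of $\mathsf D_k$.

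\item Let $v\in W$ and $2\le m\le\min(k,7)$. In the model $Y_v$, project to $\PP^2$ from the first $n-2$ points, and blow up the images of the next $m+1$ points. This defines the Weyl projection $\Pi_{v,m}:Y\dashrightarrow X_{m+1}$.

The map $\iota:\Pic(X_{m+1})\to\Lambda$ given by $h\mapsto H-E_1-\dots-E_{n-2}$ and $e_i\mapsto E_{n-2+i}$ is an isometric embedding which takes simple roots to simple roots. Taking cones over plane curves embeds the sections of a class $x$ into those of $v\iota(x)$, compatibly with products. Hence no root is effective on $X_{m+1}$, so it is a del Pezzo surface. It also follows that the conic fibration of class $\mc$ pulls back to the Weyl pencil $v\iota(\mc)$, its fibre $\ell+\ell'$ corresponding to $v\iota(\ell)+v\iota(\ell')$. For $m=k$ these are the maps considered in \cite[\S3.8]{CP}.
\end{enumerate}

\subsection{Tensors without repeated letters}\label{SS:tab}
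Put $C_j=[D_j^-]+[D_j^+]\in V$. Then $\HH_{\mc_0}=\{\sum a_jC_j:\sum a_j=0\}$. A \emph{word} is a tensor $C_{j_1}\otimes\dots\otimes C_{j_w}$, and its \emph{letters} are $j_1,\dots,j_w$. Let $M^w$ be the span of the words with $w$ distinct letters, and set
$$P^w=M^w\cap\HH_{\mc_0}^{\otimes w}.$$
The \emph{$T$-part} of an element of $M^w$ is the sum of its terms whose set of letters is $T$.

For $S=\{a_1<\dots<a_s\}\subset\{1,\dots,k\}$, the tensor corresponding to $\omega_S$ is
$$\partial S=(C_{a_2}-C_{a_1})\wedge\dots\wedge(C_{a_s}-C_{a_1})=\sum_{i=1}^s(-1)^{i-1}C_{a_1}\wedge\dots\wedge\widehat{C_{a_i}}\wedge\dots\wedge C_{a_s},$$
with $\partial S=1$ if $s=1$.

Let $t$ be a standard Young tableau with $k$ boxes, $w$ of them below the first row. Let $\bar t$ be $t$ without its first row, and let $T(t)\subset\{2,\dots,k\}$ be the set of entries of $\bar t$. Let $q$ be a standard tableau with entries $1,\dots,w$ and the same shape as $\bar t$. We call $(t,q)$ a \emph{standard pair of weight $w$}. If $S_1,S_2,\dots$ are the columns of $t$, define $\theta_{t,q}\in P^w$ by permuting the positions in $\partial S_1\otimes\partial S_2\otimes\cdots$ so that $\partial S_i$ occupies those listed in the $i$-th column of $q$.

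Each word of $\theta_{t,q}$ omits exactly one entry of each column of $t$. Thus:
\begin{equation}\label{E:lower}
\begin{minipage}{0.82\textwidth}
\emph{the set of letters of a word of $\theta_{t,q}$ is either $T(t)$, or is obtained from $T(t)$ by replacing some elements by smaller ones.}
\end{minipage}
\end{equation}

\begin{lem}\label{L:tab}
For each $T$, the $T$-parts of the $\theta_{t,q}$ with $T(t)=T$ are linearly independent. The $\theta_{t,q}$, for all standard pairs of weight $w$, form a basis of $P^w$.
\end{lem}

\begin{proof}
Identify $C_{j_1}\otimes\dots\otimes C_{j_w}$ with the monomial $x_{1j_1}\cdots x_{wj_w}$ in the entries of a generic matrix. The $T(t)$-part of $\theta_{t,q}$ becomes a product of minors, with row indices given by the columns of $q$ and column indices given by those of $\bar t$. This is a standard bideterminant, and distinct standard bideterminants are linearly independent \cite{DRS,DEP}. Since $\bar t$ determines $t$, the first assertion follows. By \eqref{E:lower}, all the $\theta_{t,q}$ are then independent.

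It remains to bound $\dim P^w$, and we may assume $1\le w\le k$. We claim that $P^w$ has no non-zero vector $\tau$ invariant under the permutations of a set $A$ of $k-w+1$ letters. Every word of $M^w$ contains a letter of $A$. Among the words occurring in $\tau$, choose one with the fewest such letters, and mark a position carrying one of them. Let the letter in this position vary. The coefficients of the resulting words add up to zero, because $\tau\in\HH_{\mc_0}^{\otimes w}$. A letter used in another position contributes $0$. A letter outside $A$ contributes $0$ by minimality. Each remaining letter contributes the original coefficient, by invariance. This is a contradiction, and the claim follows.

By Young's rule \cite[\S2.11]{Sa}, an irreducible $\mathfrak S_k$-module of shape $\mu$ occurs in $M^w$ only if $\mu_1\ge k-w$. If $\mu_1>k-w$, it has a non-zero $\mathfrak S_A$-invariant vector, so it does not occur in $P^w$. If $\mu_1=k-w$, its multiplicity in $M^w$ is the number of standard tableaux of shape $(\mu_2,\mu_3,\dots)$. Hence $\dim P^w$ is at most the number of standard pairs of weight $w$.
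\end{proof}

\section{The hyperlogarithmic identities}\label{S:alg}

\subsection{}
By Proposition \ref{P:symb}, the space of hyperlogarithmic identities is the direct sum, over $w\ge1$, of
$$R^w=\ker\Big(\bigoplus_{\mc\in\cK}\HH_\mc^{\otimes w}\longrightarrow V^{\otimes w}\Big).$$
The group $W$ acts on $V$ by permuting the basis, and $g\HH_\mc=\HH_{g\mc}$.

We call a subset $T\subset\{2,\dots,k\}$ a \emph{descent} of $\mc$ if the root $u_\mc\beta_T$ is negative. Parts 1 and 2 of Theorem \ref{T:main} are contained in the following statement.

\begin{thm}\label{T:basis}
{\rm 1.} The space $R^w$ has a basis $(\hlog_{\mc,t,q})$, indexed by the $\mc\in\cK$ and the standard pairs $(t,q)$ of weight $w$ such that $T(t)$ is a descent of $\mc$.

\noindent{\rm 2.} Each $\hlog_{\mc,t,q}$ is the pull-back of a del Pezzo identity under a Weyl projection. Its type is the list of the column lengths of $t$ which are at least $2$.

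\noindent{\rm 3.} The elements for which $t$ is a hook form a basis of the antisymmetric identities of weight $w$.
\end{thm}

\subsection{Construction of the identities}
Consider a partition of $\{1,\dots,k\}$ into blocks $S_i$, singletons being allowed. Let $T$ be the complement of the set of minima of the blocks, and let $m$ be the number of elements lying in blocks of size at least $2$. Let $G_0$ be generated by the reflections in the roots $\varepsilon_b\pm\varepsilon_a$, for $a<b$ in the same block. Let $G$ be generated by $G_0$ and the reflection in one root $\beta=\beta_\eta$. Put $\theta=\bigotimes_i\partial S_i$.

\begin{lem}\label{L:exist}
{\rm 1.} The stabilizer of $\mc_0$ in $G$ is $G_0$, and $g\theta=(-1)^g\theta$ for $g\in G_0$.

\noindent{\rm 2.} If $G$ is finite, then $\sum_{g\in G/G_0}(-1)^g\,g\theta=0$ in the tensor algebra of $V$.

\noindent{\rm 3.} Suppose that $\beta=\beta_T$ and that $T$ is a descent of $\mc$. Then $\hgt(u_\mc g\mc_0)<\hgt(\mc)$ for all $g\in G\setminus G_0$. Moreover, $G$ is finite and $m\le7$.
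\end{lem}

\begin{proof}
The group $G_0$ contains the even sign changes within each block. So, once one index has been set aside in each block, the orbit $G_0\beta$ contains a root $\beta_{\eta'}$ with any prescribed signs at the other indices.

1. Replacing $\beta$ by an element of $G_0\beta$ does not change $G$, so we may assume $\eta_j=+$ for all $j\in T$. Let $\Delta$ consist of $\beta$ and, for each block $\{a_1<\dots<a_s\}$ with $s\ge2$, of the roots
$$-(\varepsilon_{a_2}+\varepsilon_{a_1}),\quad-(\varepsilon_{a_2}-\varepsilon_{a_1}),\quad\dots,\quad-(\varepsilon_{a_s}-\varepsilon_{a_{s-1}}).$$
By \eqref{E:beta}, $\Delta$ satisfies the hypotheses of \S\ref{SS:Y}(2). Its reflections generate $G$. The class $\mc_0$ is dominant for $\Delta$, and $\Delta\cap\mc_0^\perp=\Delta\setminus\{\beta\}$. Its stabilizer is therefore $G_0$. The reflection in $\varepsilon_b\pm\varepsilon_a$ exchanges $C_a$ and $C_b$ and fixes the other $C_j$. For $a,b$ in the same block, it thus changes the sign of $\theta$.

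2. Expand $\theta$ in the monomials $[D_1]\otimes\dots\otimes[D_w]$. A monomial which occurs omits one fibre of each block, and contains one component of each other fibre. By the opening remark and \eqref{E:beta}, some root of $G_0\beta$ is orthogonal to all of $D_1,\dots,D_w$. The monomial is then fixed by a reflection of $G$, so $\sum_{g\in G}(-1)^gg$ kills it. Hence this operator kills $\theta$, and we divide by $|G_0|$.

3. All the roots in $u_\mc\Delta$ are negative, by \S\ref{SS:Y}(7) and the hypothesis on $T$. For $g\notin G_0$, the vector $g\mc_0-\mc_0$ is a non-empty sum of elements of $\Delta$. This gives the inequality. There are finitely many pencils of height below $\hgt(\mc)$, so $G/G_0$ is finite, and so is $G$.

The span of $\Delta$ is therefore negative definite. It contains $\beta-\frac12\sum\eta_j\varepsilon_j$, where $j$ runs over the blocks of size at least $2$. This vector has product $1$ with $\mc_0$, so it is not zero. Its square is $-2+m/4$, whence $m\le7$.
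\end{proof}

Theorem \ref{T:14} follows from parts 1 and 2 of the lemma and Proposition \ref{P:symb}, by taking $n=2$, $k=m$ and $\beta=\alpha_1$.

Now let $(\mc,t,q)$ be as in Theorem \ref{T:basis}. Apply the lemma to the columns of $t$ and to $\beta=\beta_{T(t)}$, and define
$$\hlog_{\mc,t,q}=\Big((-1)^g\,u_\mc\,g\,\theta_{t,q}\Big)_{g\in G/G_0}\in R^w,$$
the term indexed by $g$ being placed at the pencil $u_\mc g\mc_0$. By part 3 of the lemma,
\begin{equation}\label{E:lead}
\begin{minipage}{0.82\textwidth}
\emph{the component of $\hlog_{\mc,t,q}$ at $\mc$ is $u_\mc\theta_{t,q}$, and its other components lie at pencils of strictly smaller height.}
\end{minipage}
\end{equation}

Choose $g_1\in W(\mathsf D_k)$ which takes the fibres numbered $1,\dots,m$ to those numbered by the columns of $t$ of length at least $2$, read one column after another. Even sign changes act transitively on the roots $\beta_\eta$, so we can also require $g_1\alpha_{n-1}=\beta_{T(t)}$. Then $g_1^{-1}Gg_1$ is the group of Theorem \ref{T:14}, embedded in $W$ by means of $\iota$. By \S\ref{SS:Y}(8), $\hlog_{\mc,t,q}$ is the pull-back of a del Pezzo identity under $\Pi_{u_\mc g_1,m}$. This proves part 2 of Theorem \ref{T:basis}.

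\subsection{Subsets which are not descents}
The next lemma will show that the highest term of an identity only involves descents.

\begin{lem}\label{L:low}
Let $T\subset\{2,\dots,k\}$ be non-empty and not a descent of $\mc$. If a Weyl pencil $\mc'\ne\mc$ is orthogonal to $u_\mc D_j^+$ for all $j\in T$, then $\hgt(\mc')>\hgt(\mc)$.
\end{lem}

\begin{proof}
Put $w=|T|$, so that $r-w\ge n$. Let $\Delta'$ consist of $\alpha_1,\dots,\alpha_{r-w-1}$, together with $\alpha_0$ if $r-w>n$. The group $W'$ generated by the corresponding reflections fixes $E_{r-w+1},\dots,E_r$.

We first show that any Weyl pencil $\mc''$ orthogonal to these $w$ classes lies in $W'\mc_0$. We may assume that $\mc''$ has minimal height in its $W'$-orbit. Then $(\mc'',\alpha)\ge0$ for $\alpha\in\Delta'$. For the other simple roots, \S\ref{SS:Y}(5) gives
$$(\mc'',\alpha_{r-w})=(\mc'',E_{r-w})\ge0,\qquad(\mc'',\alpha_i)=0\quad(i>r-w).$$
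If $r-w=n$, we also have $(\mc'',\alpha_0)=(\mc'',D_1^+-E_{n+1})=(\mc'',D_1^+)\ge0$. So $\mc''$ is dominant for $W$, and $\mc''=\mc_0$.

Next, let $g\in W(\mathsf D_k)$ be the signed permutation which sends
\begin{itemize}
\item $\varepsilon_2,\dots,\varepsilon_{k-w}$ to the $\varepsilon_j$ with $j\in\{2,\dots,k\}\setminus T$, in increasing order;
\item $\varepsilon_{k-w+1},\dots,\varepsilon_k$ to the $-\varepsilon_j$ with $j\in T$, in increasing order;
\item $\varepsilon_1$ to $\pm\varepsilon_1$, with the sign imposed by parity.
\end{itemize}
Then $g$ takes $\{E_{r-w+1},\dots,E_r\}$ to $\{D_j^+\}_{j\in T}$, and $g\alpha_{n-1}=\beta_T$. It fixes $\alpha_1,\dots,\alpha_{n-2}$ and sends the remaining elements of $\Delta'$ to positive roots of $\mathsf D_k$. As $u_\mc\beta_T$ is positive, $v=u_\mc g$ sends all of $\Delta'$ to positive roots.

By the first step, $v^{-1}\mc'\in W'\mc_0$. Hence $v^{-1}\mc'-\mc_0$ is a non-empty sum of elements of $\Delta'$. Applying $v$, we find that $\mc'-\mc$ is a non-empty sum of positive roots.
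\end{proof}

\subsection{Proof of Theorem \ref{T:basis}}
The $\hlog_{\mc,t,q}$ are linearly independent, by \eqref{E:lead} and Lemma \ref{L:tab}. To see that they span, let $\tau=(\tau_{\mc'})_{\mc'\in\cK}$ be a non-zero element of $R^w$. Choose $\mc$ of maximal height with $\tau_\mc\ne0$, and put $\xi=u_\mc^{-1}\tau_\mc\in\HH_{\mc_0}^{\otimes w}$. Each word expands into $2^w$ monomials of $V^{\otimes w}$, and different words give different monomials. So the coefficient of a word in $\xi$ can be read on any one of its monomials.

\smallskip
\emph{The tensor $\xi$ lies in $P^w$.} A word with a repeated letter $j$ has a monomial containing both $[D_j^-]$ and $[D_j^+]$. By \S\ref{SS:Y}(5), the image of this monomial under $u_\mc$ occurs in no $\tau_{\mc'}$ with $\mc'\ne\mc$. Since $\sum\tau_{\mc'}=0$, its coefficient vanishes. By Lemma \ref{L:tab}, we can therefore write
$$\xi=\sum a_{t,q}\,\theta_{t,q}.$$

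\emph{If $a_{t,q}\ne0$, then $T(t)$ is a descent of $\mc$.} For $T\subset\{2,\dots,k\}$, put $\delta(T)=\hgt(u_\mc\beta_T)$. Replacing an element $b$ of $T$ by an element $a\notin T$ with $2\le a<b$ subtracts $\varepsilon_b-\varepsilon_a$ from $\beta_T$. By \S\ref{SS:Y}(7), this strictly decreases $\delta$.

Among the sets $T(t)$ with $a_{t,q}\ne0$, choose one, $T$, for which $\delta$ is maximal. By \eqref{E:lower}, only the terms with $T(t)=T$ contribute to the $T$-part of $\xi$. This part is non-zero by Lemma \ref{L:tab}. So $\tau_\mc$ contains a monomial whose factors are the $[u_\mc D_j^+]$, $j\in T$. This monomial must also occur in some $\tau_{\mc'}$ with $\mc'\ne\mc$. Then $\mc'$ is orthogonal to these divisors, and $\hgt(\mc')\le\hgt(\mc)$. Lemma \ref{L:low} forces $\delta(T)<0$, and the assertion follows from the maximality of $\delta(T)$.

\smallskip
We may thus subtract $\sum a_{t,q}\,\hlog_{\mc,t,q}$ from $\tau$. By \eqref{E:lead}, this removes the component at $\mc$ and otherwise only changes components of smaller height. As there are finitely many pencils below a given height, repeating the operation leads to $0$. This proves part 1.

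If $t$ is a hook, then $q$ is unique, $\theta_{t,q}=\partial(\{1\}\cup T(t))$, and $\hlog_{\mc,t,q}$ is antisymmetric. These $\theta_{t,q}$ form a basis of $\wedge^w\HH_{\mc_0}$. So when $\tau$ is antisymmetric, only hooks appear in the reduction above. This proves part 3. \qed

\subsection{Two consequences}
In weight $r-n$, the basis is counted by a descent class of $W$ in the sense of Solomon \cite{So}.

\begin{cor}\label{C:dim}
If $W$ is finite, the antisymmetric identities of weight $r-n$ form a space of dimension
$$\sum_{j=0}^{n-2}(-1)^{n-j}\,\frac{|W_{n,r}|}{j!\;|W_{n-j,r-j}|}.$$
\end{cor}

This equals $1$ for $n=2$ and $\binom{n+2}4$ for $r=n+2$. For $(n,r)=(3,6)$, $(3,7)$, $(4,7)$, $(4,8)$, it equals $11$, $55$, $71$, $6481$ respectively.

\begin{proof}
We must count the pencils having $T=\{2,\dots,k\}$ as a descent. Let $d_j$ be the number of $v\in W$ such that the simple roots with positive image are exactly $\alpha_1,\dots,\alpha_j$. Thus $d_0=1$. The longest element $g_0$ of $W(\mathsf D_k)$ sends $\alpha_{n-1}$ to $\beta_T$. So the map $\mc\mapsto u_\mc g_0$ identifies our pencils with the elements counted by $d_{n-2}$.

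For $1\le j\le n-2$, the simple roots other than $\alpha_j$ give the parabolic subgroup $\mathfrak S_j\times W_{n-j,r-j}$. Each of its cosets has exactly one element which is positive on the simple roots of the first factor and negative on those of the second. Its index is therefore $d_j+d_{j-1}$, and the formula follows.
\end{proof}

By de Bruijn's Pfaffian formula \cite{dB}, each $AI_S$ is a polynomial in the $AI_{S'}$ with $S'\subset S$ and $|S'|\le3$. The next statement therefore covers all polynomial relations between the functions $AI_S(\phi_\mc)$, including the identities $\HLog(X_r)$. For $X_5$, a reconstruction of the weight $3$ identity from those of weight $2$ is given in \cite{P2}.

\begin{cor}\label{C:abel}
The kernel of $\Sym\big(\bigoplus_\mc(\HH_\mc\oplus\wedge^2\HH_\mc)\big)\to\cO_{Y,y}$ is the ideal generated by the pull-backs of Cauchy's and Abel's identities under Weyl projections.
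\end{cor}

\begin{proof}
The shuffle algebra of $\HH$ is a polynomial algebra on the Lyndon words in an ordered basis \cite{Ra}. In degree $2$, the generator $a\otimes b$ can be replaced by $a\wedge b$. Hence $\Sym(\HH\oplus\wedge^2\HH)$ embeds in the shuffle algebra. By Proposition \ref{P:symb}, our ideal is generated by the kernel of the linear map $\bigoplus_\mc(\HH_\mc\oplus\wedge^2\HH_\mc)\to\HH\oplus\wedge^2\HH$. Now apply part 1 of Theorem \ref{T:main} with $w=1$ and $w=2$.
\end{proof}

\section{Identities with arbitrary holomorphic components}\label{S:an}

Part 3 of Theorem \ref{T:main} follows from Lemma \ref{L:gen} and Proposition \ref{P:an} below. Both concern the following condition, which for cubic surfaces says that there is no Eckardt point:
\begin{equation}\tag{NE}
\text{\emph{in every model of $Y$, no third Weyl divisor contains $D_k^-\cap D_k^+$.}}
\end{equation}

\subsection{Very general configurations}
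We specialize the points to an elliptic normal curve, a classical tool in the study of the Cremona action (see for instance \cite{ET}).

\begin{lem}\label{L:gen}
A very general configuration is Cremona general and satisfies {\rm (NE)}.
\end{lem}

\begin{proof}
Let $\Gamma$ be an elliptic curve. The vector $\lambda=D_k^+-D_k^-$ is primitive, and $\Pic^0(\Gamma)$ has infinite rank. So there is a homomorphism $\rho:\Lambda\to\Pic(\Gamma)$ with
$$\deg\rho(H)=n+1,\qquad\deg\rho(E_i)=1,\qquad\ker\rho=\ZZ\lambda .$$
The form $\deg\circ\rho$ is $W$-invariant. No root lies in $\ker\rho$, since $(\lambda,\lambda)=-4$. Embed $\Gamma$ in $\PP^n$ by $\rho(H)$, and let $p_i$ be the point of class $\rho(E_i)$. These points are distinct, and no $n+1$ of them lie on a hyperplane. Restriction to the strict transform $\Gamma\subset Y$ induces $\rho$.

The strict transforms of the hyperplanes through $n$ of the points $p_1,\dots,p_{n+1}$ meet $\Gamma$ in the distinct points $\rho(s_{\alpha_0}E_i)$, $i\le n+1$. Thus $\Gamma$ avoids their pairwise intersections, outside which the Cremona map $f_{s_{\alpha_0}}$ is an open immersion. The resulting map $\Gamma\to\PP^n$ is given by sections of $\rho(s_{\alpha_0}H)$, which has degree $n+1$, and its image contains the coordinate points. It is therefore the embedding attached to $\rho\circ s_{\alpha_0}$.

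By induction, the configuration is Cremona general, and every Weyl divisor $D$ meets $\Gamma$ only at the point $\rho(D)$. In particular $D_k^-\cap D_k^+$ contains the point $\rho(D_k^-)$. A Weyl divisor through this point has class $D_k^-+a\lambda$, of square $-1+4a-4a^2$. Hence $a\in\{0,1\}$, and the divisor is $D_k^-$ or $D_k^+$.

Cremona generality is a countable set of open conditions, so by this example it holds for very general configurations. Fix a class $D\in\cL\setminus\{D_k^\pm\}$. By semicontinuity, $h^0(D)=1$ on a Zariski open set of configurations containing the Cremona general ones. Over this set the divisors of class $D$ form a family. The condition $D\not\supset D_k^-\cap D_k^+$ is open, and it holds in our example. We conclude because $\cL$ and $W$ are countable and $W$ acts birationally on configurations.
\end{proof}

\subsection{Singularities and monodromy}

\begin{prop}\label{P:an}
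If {\rm (NE)} holds, every functional identity on $Y$ is hyperlogarithmic.
\end{prop}

\begin{proof}
Fix a finite set $\cK_0\subset\cK$ and consider the identities $\sum_{\mc\in\cK_0}F_\mc(\phi_\mc)=0$. We allow constant terms in the $F_\mc$ and in hyperlogarithms, so that the base point can be moved. We call $b\in\PP^1$ \emph{regular} for a multivalued function if all its branches are holomorphic at $b$.

\smallskip
\emph{Step 1: analytic continuation.} This step is classical; compare \cite{PP}. Let $N=|\cK_0|$. The forms $d\phi_\mc$ are pairwise non-proportional at a general point, so their $N$-th symmetric powers are linearly independent there. The partial derivatives of order $N$ of the identity, in affine coordinates, thus express each $F_\mc^{(N)}(\phi_\mc)$ in terms of the entries of
$$\mathbf F=\big(F_{\mc'}^{(j)}(\phi_{\mc'})\big)_{\mc'\in\cK_0,\ 0\le j<N},$$
with rational functions as coefficients. So $d\mathbf F=\Omega\,\mathbf F$ for a matrix $\Omega$ of rational $1$-forms depending only on $\cK_0$. The identity can therefore be continued along every path in a Zariski open set $U$. We take $U$ to be common to the finitely many models used below, with all the $\phi_\mc$ submersive on it.

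In a model where $\mc$ becomes $\mc_0$, a general line of $\PP^n$ is a section of $\phi_\mc$. Hence $F_\mc$ can be continued along all paths avoiding some finite set $Z_\mc\supset\Sigma_\mc$. Remove from $U$ the fibres over the sets $Z_\mc$. Using a general line again, we see that $\pi_1(U)\to\pi_1(\PP^1\setminus Z_\mc)$ is onto. Consequently, for $x\in U$, every branch of $F_\mc$ at $\phi_\mc(x)$ belongs to a continuation of the whole identity to $x$.

\smallskip
\emph{Step 2: a regularity criterion.} Suppose that a component $D$ of the fibre of $\phi_\mc$ over $b$ is vertical for no $\mc'\ne\mc$ with $F_{\mc'}\ne0$. We claim that $b$ is regular for $F_\mc$.

At a general point $x$ of $D$, each such $\phi_{\mc'}$ is defined and takes a value outside $Z_{\mc'}$. In any continuation of the identity to a point near $x$, the terms with $\mc'\ne\mc$ thus extend holomorphically to $x$. So $F_\mc(\phi_\mc)$ does as well. As the fibre is reduced, $\phi_\mc$ is a submersion at $x$, and the claim follows.

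By \S\ref{SS:Y}(5), this applies to every irreducible fibre. Hence each $F_\mc$ is a multivalued holomorphic function on $\PP^1\setminus\Sigma_\mc$.

\smallskip
\emph{Step 3: logarithmic growth.} Let $F$ be a branch of $F_\mc$ near $\sigma\in\Sigma_\mc$, and let $z$ be a coordinate centred at $\sigma$. Work in a model where the fibre over $\sigma$ is $D_k^-+D_k^+$. Let $x$ be a general point of $D_k^-\cap D_k^+$. There are local coordinates $(a,b,\dots)$ at $x$ such that $z\circ\phi_\mc=ab$.

By (NE), $x$ lies on no other component of a reducible fibre of a pencil in $\cK_0$. By \S\ref{SS:Y}(5), at most one of $D_k^\pm$ is vertical for a given $\mc'\ne\mc$. So at most one of the $k\ge2$ reducible fibres of $\mc'$ contains $x$, and $\phi_{\mc'}$ is defined at $x$. On a small polydisc, the identity now reads
$$F(ab)=A+B,$$
where $A$ is multivalued holomorphic on $\{a\ne0\}$ and $B$ is multivalued holomorphic on $\{b\ne0\}$.

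Let $2\pi i f$ be the variation of $F$ around $z=0$. Then $2\pi if(ab)$ is the variation of $A$ around $a=0$, and also that of $B$ around $b=0$. The former is holomorphic at points where $b=0$ and $a\ne0$, so $f$ is holomorphic at $0$. In the equality
$$(F-f\Log)(ab)=\big(A-f(ab)\Log a\big)+\big(B-f(ab)\Log b\big),$$
all three functions are single-valued. The Laurent series of the right-hand side has no term in which both $a$ and $b$ have negative exponents. Hence $F-f\Log$ is holomorphic at $0$. Every branch of $F_\mc$ is thus $O(|\Log z|)$ in sectors.

\smallskip
\emph{Step 4: unipotence.} Fix $\mc$, and write $\Sigma_\mc=\{\sigma_1,\dots,\sigma_{k-1},\infty\}$. Choose free generators $\gamma_1,\dots,\gamma_{k-1}$ of $\pi_1(\PP^1\setminus\Sigma_\mc)$, with $\gamma_j$ a meridian of $\sigma_j$. Put $N_j=\gamma_j-1$.

Let $F$ be the $\mc$-component of an identity supported in $\cK_0$, and let $D+D'$ be the fibre over $\sigma_j$. By Step 1, $\gamma_j$ lifts to a meridian of $D$ in $U$. The variation of the identity along this loop is a new identity, with $\mc$-component $N_jF$. It only involves pencils for which $D$ is vertical. By \S\ref{SS:Y}(5), $D'$ is vertical for none of them except $\mc$. By Step 2, $\sigma_j$ is regular for $N_jF$.

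A regular point stays regular when further operators $N_i$ are applied, and $N_j$ kills any function for which $\sigma_j$ is regular. So a product of the $N_j$ with a repeated index kills $F_\mc$. In particular, every product of $k$ of them does.

\smallskip
\emph{Step 5: conclusion.} Let $\Phi$ be a multivalued holomorphic function on $\PP^1\setminus\Sigma_\mc$. Assume that its branches grow at most like powers of logarithms at $\Sigma_\mc$, and that it is killed by all products of $w+1$ operators $N_j$. Each $N_{j_1}\cdots N_{j_w}\Phi$ is single-valued with the same kind of growth, hence constant.

As in the proof of Proposition \ref{P:symb}, the products $N_{j_1}\cdots N_{j_w}$ are dual, up to the factor $(2\pi i)^w$, to the iterated integrals of length $w$ of the forms $dz/(z-\sigma_j)$. So there is a hyperlogarithm $L$ of weight $w$ such that $\Phi-L$ is killed by all products of $w$ operators. By induction on $w$, $\Phi$ is a hyperlogarithm. Steps 3 and 4 allow us to apply this to $F_\mc$.
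\end{proof}

\section{The identities $\HLog^{(2,2)}$ and $\HLog^{(3,2)}$ in explicit form}\label{S:ex}

Summing the identities of Theorem \ref{T:14} over all shuffles of the blocks gives
$$\sum_{g\in G/G_0}(-1)^g\prod_{i=1}^pAI_{gS_i}(\phi_{g\mc_0})=0 .$$
We write this out in two cases. Let $L_{ij}$ be an equation of the line through $p_i,p_j\in\PP^2$. All logarithms are normalized to vanish at the base point.

On $X_5$, let $Q$ be an equation of the conic through the five points. The identity of type $(2,2)$ gives
$$\sum_{(a,b,c)}\left(\Log\frac{L_{ab}}{L_{ac}}\,\Log\frac{L_{a4}}{L_{a5}}-\Log\frac{L_{bc}L_{45}}{Q}\,\Log\frac{L_{b4}L_{c5}}{L_{b5}L_{c4}}\right)=0,$$
where $(a,b,c)$ runs over the cyclic permutations of $(1,2,3)$. It belongs to the space of symmetric weight $2$ relations described in \cite{P2}.

On $X_6$, let $Q_i$ be an equation of the conic through the five points other than $p_i$. For $i<j$, let $a<b<c<d$ be the four other indices. The pencil of conics through $p_a,p_b,p_c,p_d$ has five reducible fibres on $X_6$: three pairs of lines, and the two fibres given by $Q_i$ and $Q_j$. The first three define the dilogarithm
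$$R_{ij}=\II\left(d\Log\frac{L_{ac}L_{bd}}{L_{ab}L_{cd}}\wedge d\Log\frac{L_{ad}L_{bc}}{L_{ab}L_{cd}}\right).$$
In a model where the factor $\mathfrak S_6$ of $G$ permutes the six points, the identity of type $(3,2)$ gives the fifteen-term relation
$$\sum_{1\le i<j\le6}(-1)^{i+j}\,R_{ij}\,\Log\frac{Q_i}{Q_j}=0 .$$
The coefficient of each $\Log Q_i$ vanishes by Abel's identity, in accordance with Corollary \ref{C:abel}.

\end{document}
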